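\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\fa}{\mathfrak a}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}

\begin{document}

\title{Minimax posterior contraction for a coupled Fokker--Planck--Darcy system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how fast the permittivity of a coupled Fokker--Planck--Darcy system can be recovered from $N$ noisy values of the density. For Sobolev regularity $s\ge d+4$, we construct Gaussian priors whose posterior and posterior mean converge in $L^2$ at the rate $(\log N/N)^{s/(2s+d+3)}$ if $d\ge2$, and $N^{-s/(2s+4)}$ if $d=1$. On every smooth domain there is an initial density for which no estimator does better, so even the logarithm is necessary. The upper bound holds for every smooth positive initial density and every observation window within the lifespan of the true solution, which is infinite for $d\le2$. This improves a theorem of Pavliotis, Stuart and Zanoni, which gives a slower rate, for short times and under an additional regularity hypothesis. The same proof yields the exact minimax rate for the classical Darcy problem, on every smooth domain and for every smooth positive source.
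\end{abstract}

\section{Introduction}

Drift-diffusion models for electrolytes couple a density of charges to the potential that it generates \cite{Bil92,BHN94}. In a heterogeneous medium the coupling involves a permittivity, which has to be inferred from data. The Bayesian approach to such problems \cite{Stu10} now has a general convergence theory \cite{MNP21,Nic23}. That theory gives polynomial rates, but usually does not say whether they can be improved.

We address this question for the Fokker--Planck--Darcy system
\begin{equation}\label{eq:system}
\partial_tu=\nabla\cdot(\sigma^2\nabla u+u\nabla\varphi),\qquad -\nabla\cdot(\alpha\nabla\varphi)=u\qquad\text{in }\Omega\subset\R^d,
\end{equation}
where $\alpha$ is unknown and only $u$ is observed. The problem was introduced by Pavliotis, Stuart and Zanoni \cite{PSZ26}. They use a rescaled Gaussian prior of regularity $s>d+4$, with $d\le3$ and a short time horizon. Their main result \cite[Theorem 4.13]{PSZ26} is contraction at the rate
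\begin{equation}\label{eq:old}
\delta_N^{1-2/\kappa},\qquad \delta_N=N^{-s/(2s+d)}.
\end{equation}
Here $\kappa<s-d-1$ is the order of a regularity bound on $u$ which they assume. They justify it for some $\kappa<3$ when $d\le2$, and the exponent of $N^{-1}$ is then below $1/6$. Among their open problems are the removal of this assumption, global existence for $d\le2$, and minimax lower bounds.

The closest related problem is Darcy's, in which the source is known and $\varphi$ is observed. Over Sobolev balls the rate $N^{-(s-1)/(2s+d+2)}$ is available \cite{NGW20,Wan26}, and Giordano and Nickl \cite[Section 2.3.2]{GN20} asked for the optimal one. Rei{\ss} and Wang \cite{RW26} recently found the minimax rate up to logarithmic factors, on local H\"older--Zygmund classes around the constant conductivity on the ball. We rely on the account of their work in \cite{LCH26}, and claim no priority for the polynomial exponent in that setting. Liu, Chang and Hu \cite{LCH26} treat linear functionals when the potential has a single nondegenerate critical point. Our results cover whole Sobolev balls, any smooth domain and arbitrary critical sets. They determine the logarithmic factor, and the rate is attained by a posterior distribution.

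The mechanism is as follows. Let $X$ be a time average of $\nabla\varphi$. For a perturbation $k$ of $\alpha$, the data control $\nabla\cdot(kX)$ in $H^{-2}$. If $k$ oscillates at scale $\eps$ across the flow lines of $X$ and slowly along them, its effect is damped by $\eps^2$. There are about $\eps^{1-d}$ such perturbations, and $\log(1/\eps)$ times more if $d\ge2$ and $X$ vanishes on a hypersurface. Equating their number with $N\eps^{2s+4}$ gives the error $\eps^s$. This number is much smaller than the effective dimension which governs the usual testing argument \cite{GGV00}. We therefore use tests only to localize the posterior, and then compare it with the Gaussian posterior of the linearized model. Such comparisons are familiar from Bernstein--von Mises theorems \cite{Nic20}.

\paragraph{Our Contributions.} Put
\begin{equation}\label{eq:rate}
r_N=(L_N/N)^{s/(2s+d+3)},\qquad L_N=\log N\ \text{ if }d\ge2,\qquad L_N=1\ \text{ if }d=1.
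\end{equation}
\begin{itemize}
\item We prove the regularity that the inverse problem needs, in every dimension, and global existence for $d\le2$.
\item Our main result, Theorem \ref{thm:main}, gives contraction at the rate $r_N$ for a suitably scaled Gaussian prior. For the unchanged prior of \cite{PSZ26}, it improves \eqref{eq:old} to $\delta_N^{s/(s+2)}$. No regularity of $u$ is assumed, the time horizon need not be short, and observations may start at time zero. For $d=1$ and $s=5.6$, as in the experiments of \cite{PSZ26}, the exponent rises from $0.153$ to $0.338$ with their prior and to $0.368$ with ours.
\item Theorem \ref{thm:lower} shows that on every domain $r_N$ is the minimax rate for the least favorable initial density. It also shows that no initial density allows a rate faster than $N^{-s/(2s+d+2)}$.
\item Theorem \ref{thm:darcy} shows that $r_N$ is the minimax rate in the Darcy problem.
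\end{itemize}

\paragraph{Outline.} Section \ref{sec:setting} sets up the model and Section \ref{sec:pde} studies the forward problem. Section \ref{sec:ip} contains the stability estimates, the contraction theorem and the lower bounds. Section \ref{sec:darcy} treats the Darcy problem, and Section \ref{sec:end} lists what remains open.

\section{Problem setting}\label{sec:setting}

\subsection{The forward problem}

Let $\Omega\subset\R^d$, $d\ge1$, be a bounded connected domain with smooth boundary and outward normal $\nu$. Fix $\sigma,a>0$ and write $\alpha=\fa(f)=a+e^f$. With $J=\sigma^2\nabla u+u\nabla\varphi$, we supplement \eqref{eq:system} by
\[
J\cdot\nu=0\ \text{ and }\ \varphi=0\ \text{ on }\partial\Omega,\qquad u(\cdot,0)=u_0 .
\]
The following is assumed throughout.

\begin{assumption}
The known function $u_0\in C^\infty(\bar\Omega)$ is strictly positive and has integral one.
\end{assumption}

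The solution is denoted by $(u_f,\varphi_f)$ and its lifespan by $T^\dagger(f)$. We write $\|\cdot\|_q$ for the norm of $L^q(\Omega)$, and $\|\cdot\|=\|\cdot\|_2$. Let $G_\alpha$ be the inverse of $-\nabla\cdot(\alpha\nabla\,\cdot)$ with zero boundary values. For $\alpha\ge a$ in a bounded subset of $C^1(\bar\Omega)$, $1<q<\infty$ and $0<\theta<1$, elliptic theory gives
\begin{equation}\label{eq:ell}
\|G_\alpha g\|_{W^{2,q}}\le C\|g\|_q,\qquad \|G_\alpha g\|_{C^{1,\theta}}\le C\|g\|_\infty,\qquad \|\nabla G_\alpha\nabla\cdot F\|_q\le C\|F\|_q .
\end{equation}

\subsection{The inverse problem}

Fix $0\le t_0<t_1$ and let $Q=\Omega\times(t_0,t_1)$. We write $\|\cdot\|_Q$ for the $L^2$ norm under the uniform probability measure on $Q$. The data $\cD_N=(z_n,Y_n)_{n\le N}$ are
\[
Y_n=u_{f_0}(z_n)+\eta_n ,
\]
with $z_n$ uniform on $Q$ and $\eta_n$ centered Gaussian of variance $\gamma^2$, all independent. Their law is $P_{f_0}$, and the goal is to recover $\alpha_0=\fa(f_0)$. The model makes sense when $T^\dagger(f_0)>t_1$. To obtain uniform statements we use the sets
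\[
\cA_M=\Big\{f:\ \|f\|_{W^{2,\infty}}\le M,\quad T^\dagger(f)>t_1,\quad \sup_{\Omega\times[0,t_1]}|u_f|\le M\Big\}.
\]
Constants $C,c>0$ may depend on $M$ and on the fixed ingredients of the model and the prior. They never depend on $N$ or on the individual coefficients.

When two parameters $f_0$ and $f$ are compared, $(u^\circ,\varphi^\circ)$ and $(u,\varphi)$ are the respective solutions, and
\[
h=f-f_0,\qquad k=\alpha-\alpha_0,\qquad v=u-u^\circ,\qquad \psi=\varphi-\varphi^\circ .
\]

\section{Properties of the coupled system}\label{sec:pde}

\subsection{Existence and regularity of solutions}

Let $S_t$ be the Neumann semigroup generated by $\sigma^2\Delta$, and let $S_t\nabla\cdot$ be minus the adjoint of $\nabla S_t$. On bounded time intervals and for $1\le q\le p\le\infty$,
\begin{equation}\label{eq:heat}
\|\nabla S_tg\|_p\le Ct^{-\frac12-\frac d2(\frac1q-\frac1p)}\|g\|_q,\qquad
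\|S_t\nabla\cdot F\|_p\le Ct^{-\frac12-\frac d2(\frac1q-\frac1p)}\|F\|_q ,
\end{equation}
by \cite[Lemma 1.3]{Win10} and duality. The semigroup is analytic on $C(\bar\Omega)$ \cite{Lun95}. Bounded weak solutions of the no-flux problem are the bounded solutions of
\begin{equation}\label{eq:mild}
u(t)=S_tu_0+\int_0^tS_{t-r}\nabla\cdot(u\nabla G_\alpha u)(r)\,dr .
\end{equation}
For $f\in C^1(\bar\Omega)$, the bounds \eqref{eq:ell} and \eqref{eq:heat} make this a contraction in $C([0,T];C(\bar\Omega))$ for small $T$. Hence there is a unique maximal solution, and $\|u(t)\|_\infty\to\infty$ as $t\uparrow T^\dagger$ if $T^\dagger<\infty$. It conserves mass, lies in $L^2(0,T;H^1)$ for $T<T^\dagger$, and extends the solution of \cite{PSZ26}.

\begin{proposition}\label{pro:reg}
If $f\in\cA_M$, then $u\ge c$ and $|\nabla\varphi|+|\Delta\varphi|\le C$ on $\Omega\times[0,t_1]$. For each compact interval $I\subset(0,t_1]$ and each $q<\infty$,
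\[
\|\partial_tu\|_{L^q(\Omega\times I)}+\|\nabla^2u\|_{L^q(\Omega\times I)}+\sup_{t\in I}\|u(t)\|_{C^1}\le C_{I,q}.
\]
\end{proposition}

\begin{proof}
The bounds on $\varphi$ follow from \eqref{eq:ell} and $\alpha\Delta\varphi=-u-\nabla\alpha\cdot\nabla\varphi$. Testing with the negative part of $u$ and using Gr\"onwall's lemma gives $u\ge0$. Therefore $\varphi\ge0$ and $\partial_\nu\varphi\le0$. Let $y(t)=e^{-Ct}\min u_0$, with $C\ge\sup|\Delta\varphi|$. For $\phi\ge0$,
\[
\int_\Omega(y'\phi+y\nabla\varphi\cdot\nabla\phi)=\int_\Omega(y'-y\Delta\varphi)\phi+y\int_{\partial\Omega}\phi\,\partial_\nu\varphi\le0 .
\]
So $y$ is a weak subsolution, and testing with $(y-u)_+$ gives $u\ge y$. This recovers \cite[Proposition 3.8]{PSZ26}.

Writing $S_t=S_{t/2}S_{t/2}$, we have $\|S_t\nabla\cdot F\|_{C^1}\le Ct^{-1}\|F\|_\infty$ and $\|\partial_tS_t\nabla\cdot F\|_\infty\le Ct^{-3/2}\|F\|_\infty$. By \eqref{eq:mild}, $u$ is thus bounded in $C^{\theta,\theta/2}$ away from $t=0$, for each $\theta<1$. By \eqref{eq:ell}, so is $\nabla\varphi$. Let $\xi(t)$ be a cutoff that vanishes near $0$ and equals one on $I$. Then $w=\xi u$ is the unique weak solution of
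\[
\partial_tw-\sigma^2\Delta w-\nabla\varphi\cdot\nabla w=\xi'u+\xi u\Delta\varphi,\qquad \sigma^2\partial_\nu w=-\xi u\,\partial_\nu\varphi,\qquad w(0)=0 .
\]
Maximal regularity \cite{DHP07,LSU68} bounds $\partial_tw$ and $\nabla^2w$ in $L^q$ by the $L^q$ norm of the source and the $W_q^{1-1/q,\,1/2-1/(2q)}$ norm of the boundary datum. Both are bounded, as we may take $\theta>1-1/q$. The $C^1$ bound follows by parabolic Sobolev embedding, with $q>d+2$.
\end{proof}

The next proof adapts the argument of \cite{BHN94} for constant permittivity.

\begin{corollary}\label{cor:energy}
For $f\in W^{2,\infty}$ and $T<T^\dagger(f)$,
\begin{equation}\label{eq:energy}
\sup_{t\le T}\Big(\int_\Omega u|\log u|+\|\nabla\varphi\|^2\Big)+\int_0^T\!\!\int_\Omega\frac{|J|^2}{u}\le C,
\end{equation}
with $C$ independent of $f$ and $T$. If $d\le2$, then $T^\dagger(f)=\infty$, and every ball of $W^{2,\infty}$ is contained in some $\cA_M$.
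\end{corollary}

\begin{proof}
By Proposition \ref{pro:reg} we may differentiate $\sigma^2\int u\log u+\frac12\int\alpha|\nabla\varphi|^2$ for $t>0$, and the derivative is $-\int|J|^2/u$. The initial value is bounded because $\alpha\ge a$. This proves \eqref{eq:energy}.

Let $d\le2$. Then $\|\nabla\varphi\|_6\le C\|u\|_{3/2}\le C\|u\|_3^{1/2}$, so
\[
\tfrac{d}{dt}\|u\|^2+\sigma^2\|\nabla u\|^2\le\sigma^{-2}\|u\nabla\varphi\|^2\le C\|u\|_3^3 .
\]
Apply the Gagliardo--Nirenberg inequality $\|w\|_3^3\le C\|w\|_{H^1}^2\|w\|_1$ to $w=(u-b)_+$, with $b\ge2$. By \eqref{eq:energy} it gives $\|u\|_3^3\le C\|u\|_{H^1}^2/\log b+Cb^2$. Taking $b$ large, we bound $\|u\|$, and hence $\|\nabla\varphi\|_4$, on bounded time intervals. Now \eqref{eq:mild} and \eqref{eq:heat} give
\[
\|u(t)\|_\infty\le C+C\int_0^t(t-r)^{-\frac12-\frac d8}\|u(r)\|_\infty\,dr ,
\]
and Gr\"onwall's lemma for integrable kernels bounds $\|u\|_\infty$. The constants depend on $f$ only through $\|f\|_{C^1}$.
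\end{proof}

\subsection{Dependence on the permittivity}

\begin{proposition}\label{pro:lin}
There is $\rho>0$ such that, for each $f_0\in\cA_M$, there is a linear map $A:C^1(\bar\Omega)\to C(\bar Q)$ with the following property. If $\|h\|_{C^1}\le\rho$, then $T^\dagger(f_0+h)>t_1$ and
\begin{gather}
\sup_{\Omega\times[0,t_1]}|v|+\sup_Q|Ah|\le C\|h\|_{C^1}\le1,\label{eq:sup}\\
\sup_{t\le t_1}\big(\|v\|+\|\nabla\psi\|\big)+\|Ah\|_Q\le C\|h\|,\qquad \|v-Ah\|_Q\le C\|h\|_4^2 .\label{eq:lip}
\end{gather}
The first bound in \eqref{eq:lip} also holds for any two elements $f_0,f$ of $\cA_M$. The set $\cA_M$ is compact in $C^1(\bar\Omega)$.
\end{proposition}

\begin{proof}
While both solutions exist,
\begin{equation}\label{eq:diff}
\psi=G_\alpha\big(v+\nabla\cdot(k\nabla\varphi^\circ)\big),\qquad v(t)=\int_0^tS_{t-r}\nabla\cdot(v\nabla\varphi+u^\circ\nabla\psi)\,dr .
\end{equation}
By \eqref{eq:ell} and Proposition \ref{pro:reg}, we have $\|\nabla\psi\|_\infty\le C(\|v\|_\infty+\|h\|_{C^1})$, and $\|\nabla\psi\|_q\le C(\|v\|_q+\|h\|_q)$ for $q=2,4$. As long as $\|v\|_\infty\le1$, the field $\nabla\varphi$ is bounded, and Gr\"onwall's lemma gives $\|v\|_\infty\le C\|h\|_{C^1}$. For small $\rho$ this is at most $1/2$, so the solution extends beyond $t_1$. The same argument gives
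\[
\|v\|_q+\|\nabla\psi\|_q\le C\|h\|_q,\qquad q=2,4,
\]
whenever $\nabla\varphi$ is bounded, and in particular for $f\in\cA_M$.

Let $(\dot v,\dot\psi)$ solve the linear system obtained from \eqref{eq:diff} by replacing $\alpha,k,\varphi$ with $\alpha_0$, $\dot k=e^{f_0}h$, $\varphi^\circ$. Put $Ah=\dot v$. It obeys the same bounds as $v$. The remainder $R=v-\dot v$ satisfies
\begin{align*}
\psi-\dot\psi&=G_{\alpha_0}\big(R+\nabla\cdot((k-\dot k)\nabla\varphi^\circ+k\nabla\psi)\big),\\
R(t)&=\int_0^tS_{t-r}\nabla\cdot\big(R\nabla\varphi^\circ+u^\circ\nabla(\psi-\dot\psi)+v\nabla\psi\big)\,dr .
\end{align*}
Each of $k-\dot k$, $k\nabla\psi$ and $v\nabla\psi$ has $L^2$ norm at most $C\|h\|_4^2$, so Gr\"onwall's lemma completes the proof of \eqref{eq:lip}. Finally, $\cA_M$ is precompact in $C^1$, and it is closed by \eqref{eq:sup}.
\end{proof}

\section{Analysis of the inverse problem}\label{sec:ip}

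We first define the priors.

\begin{assumption}\label{as:prior}
We have $s\ge d+4$, and $\Pi$ is a centered Gaussian measure on $L^2(\Omega)$ whose reproducing kernel Hilbert space $\cH$ embeds continuously in $H^s(\Omega)$.
\end{assumption}

All base priors of \cite{PSZ26} satisfy this, and one may take $\cH=H^s(\Omega)$. Put $\beta=(d+5)/2$. Since $s-\beta>d/2$, the measure $\Pi$ is carried by $H^\beta(\Omega)\subset C^2(\bar\Omega)$. Choose a scaling $\lambda=\lambda_N$ with
\begin{equation}\label{eq:lambda}
\lambda_*:=Nr_N^{(2s+4)/s}\le\lambda\le N^{d/(2s+d)},
\end{equation}
and set
\[
\eps=(\lambda/N)^{1/(2s+4)},\qquad D=(N/\lambda)^{d/(2s)}\ge\lambda .
\]
The prior $\Pi_N$ is the law of $f/\sqrt\lambda$ for $f\sim\Pi$, reweighted by $\exp(-\frac12(D-\lambda)\|f\|_{H^\beta}^2)$ and normalized. It is a centered Gaussian measure with Cameron--Martin norm
\[
|g|_N^2=\lambda\|g\|_\cH^2+(D-\lambda)\|g\|_{H^\beta}^2 .
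\]
At the upper end of \eqref{eq:lambda} we have $D=\lambda$, so $\Pi_N$ is the prior of \cite{PSZ26}, and $\eps^s=\delta_N^{s/(s+2)}$. At the lower end, $\eps^s=r_N$.

The posterior is
\[
d\Pi_N(f\mid\cD_N)\propto e^{\mathcal L_N(f)}\,d\Pi_N(f),\qquad \mathcal L_N(f)=-\frac1{2\gamma^2}\sum_{n=1}^N(Y_n-u_f(z_n))^2 .
\]
We put $\mathcal L_N(f)=-\infty$ if $T^\dagger(f)\le t_1$, which cannot occur for $d\le2$. By Proposition \ref{pro:lin}, $\mathcal L_N$ is finite and continuous on the remaining, open, set. The posterior mean of $\fa(f)$ is denoted by $\widehat\alpha_N$. The true parameter will range over
\[
\cF_M=\Big\{f\in\cH:\ \|f\|_\cH\le M,\quad T^\dagger(f)>t_1,\quad\sup_{\Omega\times[0,t_1]}u_f\le M\Big\}\subset\cA_{CM}.
\]
Every $f_0\in\cH$ with $T^\dagger(f_0)>t_1$ belongs to some $\cF_M$. For $d\le2$, so does every ball of $\cH$.

\subsection{Stability estimates}

Fix $\chi\ge0$ in $C_c^\infty((t_0,t_1))$ with integral one. A bar denotes the time average with weight $\chi$. For $f_0\in\cA_M$ put $X=\nabla\bar\varphi^\circ$, so that $-\nabla\cdot(\alpha_0X)=\bar u^\circ\ge c$. The multiplier in the next lemma is that of Bonito, Cohen, DeVore, Petrova and Welper \cite{BCDPW17}.

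\begin{lemma}\label{lem:X}
For $f_0\in\cA_M$ we have $\|X\|_{C^{1,1/2}}\le C$ and $\bar\varphi^\circ\ge c\operatorname{dist}(\cdot,\partial\Omega)$. Moreover,
\begin{align}
|\{x:|X(x)|\le r\}|&\le Cr&&\text{for all }r>0,\label{eq:sub}\\
\int_\Omega kX\cdot\nabla\Big(\frac{k\bar\varphi^\circ}{\alpha_0}\Big)&\ge c\|k\|^2&&\text{for all }k\in H^1(\Omega).\label{eq:mult}
\end{align}
\end{lemma}

\begin{proof}
The first bound is Schauder's estimate, because $\bar u^\circ$ is bounded in $C^1$. The second follows from $\bar\varphi^\circ\ge cG_{\alpha_0}1$, Hopf's lemma and the compactness of $\cA_M$. In particular $|X|\ge c$ near $\partial\Omega$.

Where $|X|$ is small we have $\Delta\bar\varphi^\circ\le-c$. So for a small fixed $r_0$, the set $\{|X|\le r_0\}$ is covered by boundedly many cubes in $\Omega$, on each of which some $\partial_iX_i$ is at most $-c/(2d)$. In such a cube, $\{|X_i|\le r\}$ meets each line in direction $i$ in length at most $Cr$. This proves \eqref{eq:sub}.

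An integration by parts shows that the left side of \eqref{eq:mult} equals
\[
\frac12\int_\Omega\frac{k^2}{\alpha_0^2}\big(\alpha_0|X|^2+\bar u^\circ\bar\varphi^\circ\big),
\]
and the bracket is bounded below.
\end{proof}

The backward estimate below involves no derivatives of $v$. This is why no higher regularity of $u$ is needed.

\begin{proposition}\label{pro:stab}
For $f_0,f\in\cA_M$ and $\phi\in C_c^\infty(\Omega)$,
\begin{equation}\label{eq:stab}
\Big|\int_\Omega kX\cdot\nabla\phi\Big|\le C\|v\|_Q\|\phi\|_{H^2},\qquad \|h\|^2\le C\|v\|_Q\|h\|_{H^2}.
\end{equation}
Both bounds also hold for arbitrary $h\in W^{2,\infty}$, with $k=e^{f_0}h$ and with $Ah$ in place of $v$.
\end{proposition}

\begin{proof}
Let $g\in L^2(\Omega)$ have mean zero. For $t$ in the support of $\chi$, let $p(t)$ be the mean-zero solution of
\[
-\nabla\cdot(u^\circ(t)\nabla p)=g,\qquad \partial_\nu p=0 .
\]
Proposition \ref{pro:reg} gives $\|p\|_{H^2}\le C\|g\|$. With $q=2d+2$, it also gives
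\[
\|\partial_tp\|_{H^1}\le C\|\partial_tu^\circ\,\nabla p\|\le C\|\partial_tu^\circ\|_q\|g\| .
\]
Test the equation $\partial_tv=\nabla\cdot(\sigma^2\nabla v+v\nabla\varphi+u^\circ\nabla\psi)$ with $\chi p$. No boundary terms arise, and
\[
\int_\Omega g\bar\psi=\int_Qv\,\big(\partial_t(\chi p)+\sigma^2\chi\Delta p-\chi\nabla\varphi\cdot\nabla p\big).
\]
Hence $\|\bar\psi-b\|\le C\|v\|_Q$, where $b$ is the mean of $\bar\psi$. Since $\bar\psi$ vanishes on $\partial\Omega$, the trace inequality and \eqref{eq:lip} give
\[
b^2\le C\|\bar\psi-b\|\,\|\nabla\bar\psi\|\le C\|v\|_Q\|k\| .
\]
Now average the difference of the two Darcy equations in time. For $\phi\in H^2\cap H_0^1$ this yields
\[
\int_\Omega kX\cdot\nabla\phi=\int_\Omega\bar v\phi+\int_\Omega(\bar\psi-b)\,\nabla\cdot(\alpha\nabla\phi)+b\int_{\partial\Omega}\alpha\,\partial_\nu\phi ,
\]
and the first bound follows.

For the second, take $\phi=k\bar\varphi^\circ/\alpha_0$. Then $\|\phi\|_{H^2}\le C\|k\|_{H^2}$, and
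\[
\int_{\partial\Omega}|\partial_\nu\phi|\le C\|k\|_{H^1}\le C\|k\|^{1/2}\|k\|_{H^2}^{1/2}.
\]
By \eqref{eq:mult},
\[
c\|k\|^2\le C\|v\|_Q\|k\|_{H^2}+C\|k\|\big(\|v\|_Q\|k\|_{H^2}\big)^{1/2},
\]
and Young's inequality absorbs the last term. The ratio $k/h=e^{f_0}\int_0^1e^{\theta h}d\theta$ is bounded in $W^{2,\infty}$ and bounded below, so we may replace $k$ by $h$. For the linear version, apply \eqref{eq:stab} to $f_0+\theta h$, let $\theta\to0$, and use \eqref{eq:lip}.
\end{proof}

For $d\ge3$ the prior may charge coefficients whose solutions are very large. The next lemma separates these from the truth, without any bound on $u$.

\begin{lemma}\label{lem:far}
Given $M,\rho>0$, there is $c>0$ with the following property. If $f_0\in\cA_M$, $\|f\|_{W^{2,\infty}}\le M$, $T^\dagger(f)>t_1$ and $\|f-f_0\|_{C^1}\ge\rho$, then $\|\min(|v|,1)\|_Q\ge c$.
\end{lemma}

\begin{proof}
Suppose not. By compactness and \eqref{eq:sup}, there are $f_0\in\cA_M$ and $f_n\to f_*\ne f_0$ in $C^1$ such that $u_n=u_{f_n}\to u^\circ$ in measure on $Q$. These functions are nonnegative and have equal integrals, so they converge in $L^1(Q)$. Hence $\sqrt{u_n}\to\sqrt{u^\circ}$ in $L^2(Q)$. By \eqref{eq:energy}, along a subsequence, $\varphi_n\rightharpoonup\varphi_*$ in $L^2(t_0,t_1;H^1_0)$ and $\xi_n=J_n/\sqrt{u_n}\rightharpoonup\xi$ in $L^2(Q)$. In the sense of distributions on $Q$, it follows that
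\[
\partial_tu^\circ=\nabla\cdot(\sqrt{u^\circ}\,\xi),\qquad -\nabla\cdot(\fa(f_*)\nabla\varphi_*)=u^\circ .
\]
Choose a smooth $\Theta$ such that $\Theta'$ has compact support and equals one on $[0,M]$. Then
\[
\sigma^2\nabla\Theta(u_n)+\Theta'(u_n)u_n\nabla\varphi_n=\Theta'(u_n)\sqrt{u_n}\,\xi_n .
\]
All the functions of $u_n$ here converge in $L^2(Q)$, so $\sqrt{u^\circ}\,\xi=\sigma^2\nabla u^\circ+u^\circ\nabla\varphi_*$. Comparing with the equation for $u^\circ$, we find $\nabla\cdot(u^\circ\nabla(\varphi_*-\varphi^\circ))=0$, and so $\varphi_*=\varphi^\circ$. Thus $\nabla\cdot((\fa(f_*)-\alpha_0)X)=0$, and \eqref{eq:mult} gives $f_*=f_0$, a contradiction.
\end{proof}

We now count the directions in which \eqref{eq:stab} is nearly saturated. This is the step that determines the rate. Put
\[
m(\eps)=\eps^{1-d}\log(1/\eps)\ \text{ if }d\ge2,\qquad m(\eps)=1\ \text{ if }d=1 .
\]
In the next statement $\eps$ is a free parameter.

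\begin{proposition}\label{pro:count}
There are $\eps_0,\tau_0>0$ with the following property. For $f_0\in\cA_M$, $\eps\le\eps_0$ and $\tau\ge\tau_0$, there is a closed subspace $V\subset L^2(\Omega)$ of codimension at most $C\tau m(\eps)$ such that
\[
\|h\|\le C\tau^{-1}\eps^{-2}\|Ah\|_Q+C\eps^s\|h\|_{H^s}\qquad\text{for all }h\in V\cap H^s(\Omega).
\]
\end{proposition}

\begin{proof}
Let $k=e^{f_0}h$ and $U=\{\bar\varphi^\circ>2\eps\|X\|_\infty\}$. Points of $U$ are at distance more than $2\eps$ from $\partial\Omega$. By Lemma \ref{lem:X}, all other points are within $C\eps$ of it. Let $\zeta_\eps$ be an even nonnegative mollifier supported in the ball of radius $\eps$, and put $g=\zeta_\eps*k$ on $U$. The trace inequality on surfaces parallel to $\partial\Omega$ gives $\|k\|^2_{L^2(\Omega\setminus U)}\le C\eps\|k\|\|k\|_{H^1}$. Also $\|k-g\|_{L^2(U)}\le\eps\|\nabla k\|$. Therefore
\begin{equation}\label{eq:c1}
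\|k\|\le\|g\|_{L^2(U)}+\tfrac14\|k\|+C\eps\|k\|_{H^1}.
\end{equation}
We construct an operator $\cK:L^2(\Omega)\to L^2(U)$ such that
\begin{equation}\label{eq:c2}
\|\cK\|_{\rm HS}^2\le C\tau m(\eps),\qquad \|g-\cK k\|_{L^2(U)}\le C\tau^{-1}\big(\eps^{-2}\|Ah\|_Q+\|k\|\big).
\end{equation}
For $d=1$ the second bound will require one linear constraint on $k$.

\emph{The case $d\ge2$.} Use \eqref{eq:stab} with test functions $\zeta_\eps*\phi$, where $\phi\in C_c^\infty(U)$. This bounds the $L^2(U)$ norm of $\nabla\cdot(\zeta_\eps*(kX))$ by $C\eps^{-2}\|Ah\|_Q$. That function differs from $X\cdot\nabla g$ by Friedrichs' commutator
\[
\int k(y)\,(X(x)-X(y))\cdot\nabla\zeta_\eps(x-y)\,dy ,
\]
whose norm is at most $C\|k\|$. Hence
\[
\|X\cdot\nabla g\|_{L^2(U)}\le C\eps^{-2}\|Ah\|_Q+C\|k\| .
\]
The flow $\Gamma_r$ of $X$ increases $\bar\varphi^\circ$, so it maps $U$ into itself for $r\ge0$. For $r\le1/\tau_0$ its Jacobian is at least $1/2$, and $|X(\Gamma_rx)-X(x)|\le|X(x)|/2$. Define
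\[
\cK k=\tau\int_0^{1/\tau}g\circ\Gamma_r\,dr .
\]
Since $\partial_r(g\circ\Gamma_r)=(X\cdot\nabla g)\circ\Gamma_r$, the second bound in \eqref{eq:c2} holds.

The kernel $\cK(x,y)=\tau\int_0^{1/\tau}\zeta_\eps(\Gamma_rx-y)\,dr$ is nonnegative and has integral one in $y$. Up to time $1/\tau$, the trajectory of $x$ spends time at most $4\eps/|X(x)|$ in any ball of radius $\eps$. So $\cK(x,y)\le C\eps^{-d}\min(1,\tau\eps/|X(x)|)$, and \eqref{eq:sub} gives
\begin{equation}\label{eq:hs}
\|\cK\|_{\rm HS}^2\le C\eps^{-d}\int_\Omega\min\Big(1,\frac{\tau\eps}{|X|}\Big)\le C\tau\eps^{1-d}\log(1/\eps).
\end{equation}

\emph{The case $d=1$.} Here $\alpha_0X$ is decreasing, so $U$ is an interval. Impose the constraint $\int_U\zeta_\eps*(kX)=0$. For $\phi\in C_c^\infty(U)$ we have $\|\zeta_\eps*\phi\|_{H^2}\le C\eps^{-1}\|\phi'\|$. Thus \eqref{eq:stab} gives $\|\zeta_\eps*(kX)\|_{L^2(U)}\le C\eps^{-1}\|Ah\|_Q$, and hence
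\[
\|Xg\|_{L^2(U)}\le C\eps^{-1}\|Ah\|_Q+C\eps\|k\| .
\]
Take $\cK k=g\,\mathbf 1_{\{|X|\le\tau\eps\}}$. The second bound in \eqref{eq:c2} is then immediate, and the first follows from \eqref{eq:sub}.

\emph{Conclusion.} At most $16\|\cK\|_{\rm HS}^2$ singular values of $\cK$ exceed $1/4$. Let $V$ consist of those $h$ for which $k$ is orthogonal to the corresponding singular vectors and, if $d=1$, satisfies the constraint. For large $\tau_0$, \eqref{eq:c1} and \eqref{eq:c2} give on $V$
\[
\|h\|\le C\tau^{-1}\eps^{-2}\|Ah\|_Q+C\eps\|h\|_{H^1}.
\]
By interpolation, the last term is at most $\frac12\|h\|+C'\eps^s\|h\|_{H^s}$.
\end{proof}

\subsection{Posterior contraction rates}\label{ssec:pcr}

Throughout this subsection $f_0\in\cF_M$, $N$ is large, and $\eps,D$ are as defined after \eqref{eq:lambda}. Put
\[
\Lambda=(D/\lambda)^{1/2},\qquad \delta=(D/N)^{1/2}=\Lambda\eps^{s+2},\qquad \omega=\Lambda\eps^{s-2-d/2}.
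\]
We have $D=\eps^{-d-2d/s}=o(N)$. By \eqref{eq:lambda}, also $\lambda\ge\eps^{1-d}\ge1$ and $\lambda\ge c\,m(\eps)$. Thus $1\le\Lambda^2\le\eps^{-1-2d/s}$. For $s\ge d+4$,
\[
s-\frac72-\frac d2-\frac{3d}s\ \ge\ \frac{d^2-d+4}{2(d+4)}>0 ,
\]
and therefore
\begin{equation}\label{eq:small}
\Lambda^2\omega\to0,\qquad \Lambda^2\eps^{s-\beta}\to0 .
\end{equation}

Let $(e_j)$ be the orthonormal basis of $L^2(\Omega)$ which is orthogonal in $H^s(\Omega)$, and let $g_j=\langle g,e_j\rangle$. The singular values of $H^s\hookrightarrow L^2$ are of order $j^{-s/d}$, and the unit ball of $H^s$ has $L^2$ metric entropy at most $Cr^{-d/s}$ at radius $r$ \cite{ET96}. By interpolation, $\|g\|_{H^b}^2\asymp\sum j^{2b/d}g_j^2$ for $0\le b\le s$. Let $P$ be the projection onto the modes $j\le D$, and define
\[
\|g\|_*^2=\sum_jj^{2\beta/d}\min(j,D)^{2(s-\beta)/d}g_j^2 .
\]
This norm is equivalent to that of $H^\beta$ for fixed $N$. The identity map from $H^s$ to $\|\cdot\|_*$ has operator norm at most $C$ and squared Hilbert--Schmidt norm at most $CD$. For $0\le b\le\beta$,
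\begin{equation}\label{eq:star}
\|(1-P)g\|_{H^b}\le CD^{-(s-b)/d}\|g\|_*,\qquad \|g\|_{H^b}\le C\eps^{-b}\big(\|g\|+\eps^s\|g\|_*\big).
\end{equation}
The second bound comes from splitting the sum at $j=\eps^{-d}\le D$. Inserting it, with $b=2$, into \eqref{eq:stab} gives
\begin{equation}\label{eq:interp}
\|h\|_{H^b}\le C\eps^{-b}\big(\eps^{-2}\|Ah\|_Q+\eps^s\|h\|_*\big),\qquad 0\le b\le\beta .
\end{equation}
If $f$ lies in some $\cA_{M'}$, the same bound holds with $v$ in place of $Ah$.

We use the Gaussian inequalities of \cite[Chapter 2]{GN16}. In particular, a centered Gaussian vector in a Hilbert space, with covariance $\Sigma$, has norm larger than $(\operatorname{tr}\Sigma)^{1/2}+y$ with probability at most $e^{-y^2/(2\|\Sigma\|)}$. The next lemma follows the usual pattern for rescaled priors \cite{MNP21,Nic23}.

\begin{lemma}\label{lem:prior}
Let $\Theta_K=\{\|f\|_{H^\beta}\le K,\ \|f\|_*\le K\Lambda\}$. There is $K_0$ such that, for $K\ge K_0$, we have $\Pi_N(\Theta_K^c)\le2e^{-cK^2D}$, and $\Theta_K$ is covered by $e^{CD}$ balls of $L^2$ radius $CK\delta$. Moreover,
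\begin{equation}\label{eq:ball}
\Pi_N\big(\|f-f_0\|\le C\delta,\ \|f-f_0\|_{H^\beta}\le C\big)\ge e^{-CD}.
\end{equation}
\end{lemma}

\begin{proof}
We have $|g|_N^2\ge c\lambda\|g\|_{H^s}^2$ and $|g|_N^2\ge cD\|g\|_{H^\beta}^2$. In the norm $\|\cdot\|_*$, the prior covariance therefore has norm at most $C/\lambda$ and trace at most $C\Lambda^2$. In $H^\beta$ it has norm at most $C/D$. There, $Pf$ has second moment at most $C$, since $P$ has rank at most $D$. By \eqref{eq:star}, $(1-P)f$ has second moment at most $C\Lambda^2\eps^{2(s-\beta)}\le C$. Gaussian concentration gives the first claim.

On $\Theta_K$ we have $\|(1-P)f\|\le CK\delta$ and $\|Pf\|_{H^s}\le CK\Lambda$. The covering bound follows, because $(\Lambda/\delta)^{d/s}=D$.

Consequently some translate of $\mathcal C=\{\|g\|\le C\delta,\ \|g\|_{H^\beta}\le2K_0\}$ has prior mass at least $e^{-CD}$. By Anderson's inequality, so does $\mathcal C$ itself. The Cameron--Martin bound $\Pi_N(f_0+\mathcal C)\ge e^{-|f_0|_N^2/2}\Pi_N(\mathcal C)$ and $|f_0|_N^2\le CD$ give \eqref{eq:ball}.
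\end{proof}

The log-likelihood ratio and its linearized counterpart are
\[
\ell(f)=\frac1{\gamma^2}\sum_n\Big(\eta_nv(z_n)-\frac12v(z_n)^2\Big),\qquad
\tilde\ell(f)=\frac1{\gamma^2}\Big(\sum_n\eta_nAh(z_n)-\frac N2\|Ah\|_Q^2\Big),
\]
with $\ell(f)=-\infty$ if $T^\dagger(f)\le t_1$. Let $\tilde\Pi$ be the probability measure proportional to $e^{\tilde\ell}\,\Pi_N$. We write $\E$ for expectation under $P_{f_0}$.

\begin{lemma}\label{lem:gauss}
Under $\tilde\Pi$, the difference $h=f-f_0$ is Gaussian, with some mean $\hat h$. It satisfies
\begin{gather}
\E\|\hat h\|^2\le C\eps^{2s},\qquad \E\int\big(N\|Ah\|_Q^2+\lambda\|h\|_*^2\big)\,d\tilde\Pi\le CD,\label{eq:mom}\\
\tilde\Pi\big(\|h-\hat h\|>(C+y)\eps^s\big)\le e^{-c\lambda y^2}\qquad\text{for all }y\ge0 .\label{eq:tail}
\end{gather}
\end{lemma}

\begin{proof}
By Gaussian conjugacy, $\tilde\Pi$ has Cameron--Martin space $E=\cH$ with norm
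\[
\|g\|_E^2=\gamma^{-2}N\|Ag\|_Q^2+|g|_N^2 .
\]
The mean is $\hat h=\hat h_0+\hat h_1$, where
\[
\langle\hat h_0,g\rangle_E=-\langle f_0,g\rangle_N,\qquad \langle\hat h_1,g\rangle_E=\gamma^{-2}\sum_n\eta_nAg(z_n).
\]
By \eqref{eq:interp},
\begin{equation}\label{eq:op}
\|g\|_{H^b}\le C\lambda^{-1/2}\eps^{s-b}\|g\|_E,\qquad 0\le b\le\beta .
\end{equation}
Hence $\|\hat h_0\|_E\le\sqrt\lambda\,(M+C\Lambda^2\eps^{s-\beta})\le C\sqrt\lambda$. Also, $\langle\hat h_1,g\rangle_E$ is centered with variance at most $\|g\|_E^2$. So for each bounded operator $B$ from $H^\beta$ to a Hilbert space,
\begin{equation}\label{eq:B}
\E\int\|Bh\|^2\,d\tilde\Pi\le C\lambda\|B\|_{\rm op}^2+2\|B\|_{\rm HS}^2,
\end{equation}
where both norms refer to the restriction of $B$ to $E$.

Let $\mathsf s_1\ge\mathsf s_2\ge\dots$ be the singular values of $E\hookrightarrow L^2$. By \eqref{eq:op}, $\mathsf s_1\le C\lambda^{-1/2}\eps^s$. For $j\ge0$, apply Proposition \ref{pro:count} at scale $2^{-j}\eps$ with $\tau=\tau_02^{j(s+2)}$. By the min-max principle,
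\[
\mathsf s_n\le C2^{-js}\lambda^{-1/2}\eps^s\qquad\text{for }n>C(1+j)2^{j(s+d+1)}m(\eps).
\]
Since $s>d+1$ and $m(\eps)\le C\lambda$, we obtain
\[
\sum_n\mathsf s_n^2\le C\,\frac{m(\eps)}{\lambda}\,\eps^{2s}\sum_{j\ge0}(1+j)2^{j(d+1-s)}\le C\eps^{2s}.
\]
This gives \eqref{eq:tail} by concentration, and the first bound in \eqref{eq:mom} by \eqref{eq:B}.

The map $\sqrt\lambda\,\mathrm{Id}$ from $E$ to $\|\cdot\|_*$ has operator norm at most $C$ and squared Hilbert--Schmidt norm at most $CD$. The same is true of $\sqrt NA(1-P)$, because \eqref{eq:lip} and \eqref{eq:star} give $\sqrt N\|A(1-P)g\|_Q\le C\sqrt\lambda\|g\|_*$. The operator $\sqrt NA$ is bounded on $E$. Hence $\sqrt NAP$ has norm at most $C$, and its rank is at most $D$. Now \eqref{eq:B} and $\lambda\le D$ give the second bound in \eqref{eq:mom}.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:main}
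Let $d\ge1$ and $0\le t_0<t_1$, and let Assumption \ref{as:prior} and \eqref{eq:lambda} hold. For all $M,\varsigma>0$ there is $R$ such that, for all large $N$,
\[
\sup_{f_0\in\cF_M}P_{f_0}\Big(\int\|\fa(f)-\alpha_0\|^2\,d\Pi_N(f\mid\cD_N)>R^2\eps^{2s}\Big)\le\varsigma .
\]
Consequently $\Pi_N(\|\fa(f)-\alpha_0\|>R_N\eps^s\mid\cD_N)\to0$ in probability for each $R_N\to\infty$, and $\|\widehat\alpha_N-\alpha_0\|=O_P(\eps^s)$, uniformly over $\cF_M$. The rate $\eps^s$ equals $r_N$ for $\lambda=\lambda_*$, and equals $\delta_N^{s/(s+2)}$ for the prior of \cite{PSZ26}.
\end{theorem}

\begin{proof}
We discard finitely many events whose probabilities add up to less than $\varsigma$. Constants may depend on $\varsigma$.

\emph{Step 1: normalizing constants.} On the set in \eqref{eq:ball}, $\|h\|_{C^1}\to0$ by interpolation. So \eqref{eq:lip} gives $\E|\ell(f)|+\E|\tilde\ell(f)|\le CD$ on that set. By the inequalities of Jensen and Markov, there is $K_1\ge1$ such that, outside a discarded event,
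\[
\int e^\ell\,d\Pi_N\ge e^{-K_1D},\qquad \int e^{\tilde\ell}\,d\Pi_N\ge e^{-K_1D}.
\]
Lemma \ref{lem:prior} gives $\int\|\fa(f)-\alpha_0\|^4d\Pi_N\le C$, and $\E e^{\ell(f)}\le1$. Discarding another event, we may assume that the posterior fourth moment of $\|\fa(f)-\alpha_0\|$ is at most $Ce^{K_1D}$.

Call a set $S$, possibly random, \emph{negligible} if $\int_Se^\ell d\Pi_N\le Ce^{-3K_1D}$ with probability tending to one. By the Cauchy--Schwarz inequality, such a set contributes at most $Ce^{-K_1D/2}=o(\eps^{2s})$ to the posterior second moment. By Fubini's theorem, a deterministic set is negligible in either of two cases:
\begin{itemize}
\item its prior mass is at most $e^{-4K_1D}$;
\item $P_{f_0}$ can be tested against it with both errors at most $e^{-4K_1D}$.
\end{itemize}

\emph{Step 2: localization.} Fix $K$ so large that $\Theta_K^c$ is negligible. Let $\rho$ be as in Proposition \ref{pro:lin}. We split the set of $f\in\Theta_K$ with $T^\dagger(f)>t_1$ into two parts.

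First consider those with $\|h\|_{C^1}>\rho$. Under $P_f$, the variables $\exp(-(Y_n-u^\circ(z_n))^2/(2\gamma^2))$ are independent and lie in $[0,1]$. Their mean is
\[
\frac1{\sqrt2\,|Q|}\int_Qe^{-v^2/(4\gamma^2)} .
\]
This equals $2^{-1/2}$ at $f_0$, and it is at most $2^{-1/2}-c$ on the present set, by Lemma \ref{lem:far}. Hoeffding's inequality gives a test with errors $e^{-cN}$. Since $D=o(N)$, the set is negligible.

The remaining $f$ lie in some $\cA_{M'}$. There the regression functions are uniformly bounded, so the Hellinger distance between single observations is comparable to $\|u_f-u_{f'}\|_Q$. By \eqref{eq:lip} and Lemma \ref{lem:prior}, these $f$ have Hellinger entropy at most $CD=CN\delta^2$ at radius $C\delta$. Under this entropy bound, \cite[Theorem 7.1]{GGV00} provides, for large $K'$, a test against $\{\|v\|_Q>K'\delta\}$ with errors at most $e^{-cK'^2D}$. So that set is negligible too.

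On what is left, the nonlinear form of \eqref{eq:interp} gives $\|h\|_{H^b}\le C\Lambda\eps^{s-b}$ for $b\le\beta$. Taking $b=2+d/2$ and $b=d/4$, we obtain by Sobolev embedding and Proposition \ref{pro:lin}
\begin{equation}\label{eq:loc}
\|h\|_{C^1}+\sup_Q|v|+\sup_Q|Ah|\le C\omega,\qquad \|v-Ah\|_Q\le C\omega\delta .
\end{equation}
In particular $\|Ah\|_Q\le C\delta$. Thus, for large $K''$, the complement of
\[
\cN=\{f:\ \|Ah\|_Q\le K''\delta,\ \|h\|_*\le K''\Lambda\}
\]
is negligible. By \eqref{eq:mom}, after enlarging $K''$ and discarding an event, we also have $\tilde\Pi(\cN)\ge3/4$ and $\|\hat h\|\le C\eps^s$. By the linear form of \eqref{eq:interp}, the bounds \eqref{eq:loc} hold on all of $\cN$.

\emph{Step 3: comparison of the likelihoods.} For a fixed $f\in\cN$,
\[
\gamma^2(\ell-\tilde\ell)(f)=\sum_n\xi_n-\frac N2\big(\|v\|_Q^2-\|Ah\|_Q^2\big),\qquad
\xi_n=\eta_n(v-Ah)(z_n)-\frac12\big(v(z_n)^2-\|v\|_Q^2\big).
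\]
By \eqref{eq:loc}, the deterministic term is $O(D\omega)=O(\lambda\Lambda^2\omega)$, which is $o(\lambda)$ by \eqref{eq:small}. The $\xi_n$ are independent and centered, with $\E|\xi_n|^j\le j!\,(C\omega\delta)^2(C\omega)^{j-2}$ for $j\ge2$. Bernstein's inequality gives
\[
P_{f_0}\big(|\ell(f)-\tilde\ell(f)|>\lambda\big)\le2\exp\Big(-\frac{c\lambda^2}{D\omega^2+\lambda\omega}\Big)\le2\exp\Big(-\frac{cD}{\Lambda^2\omega}\Big).
\]
Moreover, $\E e^{2\ell(f)}+\E e^{2\tilde\ell(f)}\le e^{CD}$, since $v$ and $Ah$ are bounded and have norm $O(\delta)$. Let $\cB=\{f\in\cN:|\ell(f)-\tilde\ell(f)|>\lambda\}$. By Fubini's theorem, the Cauchy--Schwarz inequality and \eqref{eq:small},
\[
\E\int_\cB(e^\ell+e^{\tilde\ell})\,d\Pi_N\le e^{-4K_1D}
\]
for large $N$. So $\cB$ is negligible, and $\tilde\Pi(\cB)\le1/4$ outside a discarded event.

\emph{Step 4: conclusion.} On $\cN'=\cN\setminus\cB$ we have $|\ell-\tilde\ell|\le\lambda$, and $\tilde\Pi(\cN')\ge1/2$. Hence for each measurable $S$,
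\[
\Pi_N(S\cap\cN'\mid\cD_N)\le\frac{\int_{S\cap\cN'}e^\ell\,d\Pi_N}{\int_{\cN'}e^\ell\,d\Pi_N}\le2e^{2\lambda}\tilde\Pi(S).
\]
The tail bound \eqref{eq:tail} is strong enough to absorb the factor $e^{2\lambda}$. Indeed, if $cy^2\ge4$, then since $\lambda\ge1$,
\[
\Pi_N\big(f\in\cN',\ \|h\|>(C+y)\eps^s\bigm|\cD_N\big)\le2e^{2\lambda-c\lambda y^2}\le2e^{-cy^2/2}.
\]
On $\cN'$ we have $\|\fa(f)-\alpha_0\|\le C\|h\|$. Integrating in $y$ shows that $\cN'$ contributes at most $C\eps^{2s}$ to the second moment, and its complement is negligible. The two consequences follow from the inequalities of Markov and Jensen.
\end{proof}

\begin{remark}
The logarithm enters only through \eqref{eq:hs}. If $d\ge2$ and $\int_\Omega|X|^{-1}\le M$, we may take $m(\eps)=\eps^{1-d}$, and the theorem holds with $L_N=1$. This integral is finite whenever the critical points of $\bar\varphi^\circ$ are nondegenerate.
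\end{remark}

\subsection{Minimax lower bounds}

We first construct, on any domain, a potential that is critical along a piece of hypersurface. The coefficient is then obtained by integrating along characteristics, as in \cite{Ric81}.

\begin{lemma}\label{lem:ridge}
There is $\varphi_1\in C^\infty(\bar\Omega)$, vanishing on $\partial\Omega$, with the following properties.
\begin{itemize}
\item[(a)] Near some $x_*\in\Omega$ we have $\varphi_1=\mathrm{const}-y_1^2$, where $y_1$ is smooth, $y_1(x_*)=0$ and $\nabla y_1\ne0$.
\item[(b)] For each positive $g\in C^\infty(\bar\Omega)$, the equation $-\nabla\cdot(\alpha\nabla\varphi_1)=g$ has a solution $\alpha\in C^\infty(\bar\Omega)$ with $\alpha\ge c\min g$.
\end{itemize}
\end{lemma}

\begin{proof}
Start from the solution $w$ of $-\Delta w=1$ with zero boundary values, for which $\partial_\nu w<0$. Add to it $\xi(x)\,b\cdot x$, where $\xi\in C_c^\infty(\Omega)$ equals one near the critical set of $w$. By Sard's theorem, for almost every small $b\in\R^d$ the sum is a Morse function with negative Laplacian. Near each critical point, the Morse lemma therefore puts it in the form
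\[
\mathrm{const}-y_1^2+q(y),\qquad q(y)=\sum_{i\ge2}\pm y_i^2 .
\]
In each of these finitely many charts, replace $q$ by $\zeta(|y|)q$. Here $\zeta$ is smooth, equal to zero on $[0,r_0]$, positive and nondecreasing beyond $r_0$, and equal to one beyond $2r_0$, with $r_0$ small. Call the result $\varphi_1$. Then (a) holds.

For $i\ge2$ we have $\partial_{y_i}\varphi_1=y_i(\pm2\zeta+\zeta'q/|y|)$. Where $\zeta>0$ and $q\ne0$, this is nonzero for any index $i$ whose sign is that of $q$ and for which $y_i\ne0$. Where $\zeta>0$ and $q=0$, the gradient has components $-2y_1$ and $\pm2\zeta y_i$, and is again nonzero. So the critical set consists of the discs $\{y_1=0,\ |y|\le r_0\}$. On them the Hessian is $-2\nabla y_1\otimes\nabla y_1$, which is nonpositive and has negative trace.

The flow $\Gamma_r$ of $\nabla\varphi_1$ maps $\bar\Omega$ into itself for $r\ge0$. Define
\[
\alpha(x)=\int_0^\infty g(\Gamma_rx)\exp\Big(\int_0^r\Delta\varphi_1(\Gamma_tx)\,dt\Big)dr .
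\]
Since $\int_0^\infty|\nabla\varphi_1(\Gamma_rx)|^2dr\le C$, trajectories spend a uniformly bounded time outside any given neighborhood of the critical set. The exponential is therefore at most $Ce^{-cr}$. For the same reason, and since the Hessian is nonpositive on that set, the propagator of the variational equation over a time $r$ has norm at most $C_\theta e^{\theta r}$ for every $\theta>0$. By induction, each spatial derivative of $\Gamma_r$ grows more slowly than any exponential. So we may differentiate under the integral, and $\alpha$ is smooth. Differentiation along the flow gives $\nabla\varphi_1\cdot\nabla\alpha+\alpha\Delta\varphi_1=-g$. Finally, $\alpha\ge\min g/\|\Delta\varphi_1\|_\infty$.
\end{proof}

The next lemma gives the smoothing of the forward map.

\begin{lemma}\label{lem:smooth}
Let $f_0\in\cA_M$ and $\|h\|_{C^1}\le\rho$. With $q=2d+2$ and $1/q+1/q'=1$,
\[
\|v\|_Q\le C\sup_{t\le t_1}\ \sup_{\|\phi\|_{W^{2,q'}}\le1}\Big|\int_\Omega k\nabla\varphi^\circ(t)\cdot\nabla\phi\Big| .
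\]
If $u^\circ$ is stationary, one may take $q=2$.
\end{lemma}

\begin{proof}
Write $\psi=G_\alpha v+\psi_1$, as in \eqref{eq:diff}. By \eqref{eq:ell} and duality, $\|\psi_1\|_q$ is bounded by the right side of the claim. Let $p$ be the mean-zero solution of $-\Delta p=v$, $\partial_\nu p=0$. Test the equation for $v$ with $p$. Since $\psi_1=0$ on $\partial\Omega$,
\[
\frac12\frac d{dt}\|\nabla p\|^2+\sigma^2\|v\|^2=-\int_\Omega(v\nabla\varphi+u^\circ\nabla G_\alpha v)\cdot\nabla p+\int_\Omega\psi_1(\nabla u^\circ\cdot\nabla p-u^\circ v).
\]
The first integral is at most $C\|v\|\|\nabla p\|$ in absolute value. As $\|\nabla p\|_{H^1}\le C\|v\|$, the second is at most $C(1+\|\nabla u^\circ\|)\|\psi_1\|_q\|v\|$. In the stationary case $\nabla u^\circ$ is bounded, and the second integral is at most $C\|\psi_1\|\|v\|$. We conclude by the inequalities of Young and Gr\"onwall, using $p(0)=0$ and $\nabla u^\circ\in L^2(\Omega\times(0,t_1))$.
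\end{proof}

\begin{theorem}\label{thm:lower}
Let $s>1+d/2$, and define $\cF_M$ with $\cH=H^s(\Omega)$.
\begin{itemize}
\item[(i)] For every $\Omega,\sigma,a$ there are $u_0$ and $M$ such that, for every window $0\le t_0<t_1$ and some $c>0$,
\[
\liminf_{N\to\infty}\ \inf_{\tilde\alpha}\ \sup_{f\in\cF_M}P_f\big(\|\tilde\alpha-\fa(f)\|\ge c\,r_N\big)>0 .
\]
The infimum is over all estimators.
\item[(ii)] For every $u_0$, every window and all large $M$, the same holds with $N^{-s/(2s+d+2)}$ in place of $r_N$.
\end{itemize}
\end{theorem}

\begin{proof}
In each case we perturb a smooth $\alpha_0>a$ by functions $k$ with $\|k\|_{H^s}\le C\theta$, where $\theta$ is small. By Proposition \ref{pro:lin}, the corresponding parameters $\log(\alpha_0+k-a)$ lie in $\cF_M$ for a fixed large $M$. The Kullback--Leibler divergence from $P_{f_0}$ is $N\|v\|_Q^2/(2\gamma^2)$.

Suppose that a family $(k_w)$, $w\in\{0,1\}^n$, with $k_0=0$ and $n\to\infty$, satisfies
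\begin{equation}\label{eq:fano}
\|k_w-k_{w'}\|^2\ge c\theta^2\eps^{2s}\,\frac{\#\{i:w_i\ne w_i'\}}n,\qquad N\|v_w\|_Q^2\le C\theta^2n .
\end{equation}
For small $\theta$, the Varshamov--Gilbert bound and Fano's method \cite[Lemma 2.9 and Theorem 2.5]{Tsy09} then give the lower bound at rate $\eps^s$. For $n=1$, the same follows from \cite[Theorem 2.2]{Tsy09}.

(i) Take $\varphi^\circ=\varphi_1/K$, and let $u_0$ be the probability density proportional to $e^{-\varphi^\circ/\sigma^2}$. Let $\alpha_0=K\alpha$, where $\alpha$ is given by Lemma \ref{lem:ridge} with $g=u_0$. For large $K$ we have $\alpha_0>a$. The flux $J$ vanishes, so $(u_0,\varphi^\circ)$ is a stationary solution. Let $\eps=r_N^{1/s}$, so that $N\eps^{2s+4}\asymp m(\eps)$.

Complete $y_1$ to coordinates $y=(y_1,y')$ centered at $x_*$, with $y'$ constant along the integral curves of $\nabla y_1$. For $k$ supported in this chart,
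\begin{equation}\label{eq:chart}
\int_\Omega k\nabla\varphi^\circ\cdot\nabla\phi\,dx=\int k\,y_1B(y)\,\partial_{y_1}\phi\,dy ,
\end{equation}
with a smooth function $B$. Fix a nonzero $b\in C_c^\infty((1,2)^d)$.

Let $d\ge2$. For integers $j_0\le j\le\log_2(1/\eps)$ and for $i\in\mathbb Z^{d-1}$ with $|i|\le c/\eps$, put
\[
b_{ji}(y)=2^{j/2}\eps^{-(d-1)/2}\,b(2^jy_1,\ y'/\eps-i).
\]
These $n\asymp m(\eps)$ functions have disjoint supports, which lie in the chart if $j_0$ is large and $c$ is small. Define
\[
\tilde k_w=\theta\eps^sn^{-1/2}\sum w_{ji}b_{ji},\qquad k_w=\eps^2\partial_{y_2}^2\tilde k_w .
\]
Since $2^j\le1/\eps$, we have $\|k_w\|_{H^l}\le C\theta\eps^{s-l}$ for integers $l\ge0$, and for $l=s$ by interpolation. The first condition in \eqref{eq:fano} holds because the supports are disjoint.

Integrate by parts in \eqref{eq:chart}, once in $y_1$ to free $\phi$ and then twice in $y_2$. This bounds the integral by
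\[
C\eps^2\big(\|\tilde k_w\|+\|y_1\partial_{y_1}\tilde k_w\|\big)\|\phi\|_{H^2}\le C\theta\eps^{s+2}\|\phi\|_{H^2}.
\]
The last constant is uniform in $j$ because $y_1\partial_{y_1}$ is invariant under dilations. Lemma \ref{lem:smooth} now gives the second condition in \eqref{eq:fano}.

For $d=1$ we use a single bump at the critical point, as in \cite{LCH26}. Take $n=1$ and
\[
k_1(y)=\theta\eps^{s-1/2}\,\frac{b'(y/\eps)}{y/\eps}.
\]
Then $\|k_1\|\asymp\theta\eps^s$ and $\|k_1\|_{H^s}\le C\theta$. Since $yk_1=\theta\eps^{s+3/2}\partial_y[b(y/\eps)]$, one integration by parts bounds \eqref{eq:chart} by $C\theta\eps^{s+2}\|\phi\|_{H^2}$. So \eqref{eq:fano} holds again.

(ii) Let $\alpha_0$ be a constant so large that \eqref{eq:mild} is a contraction beyond time $t_1$. Take $\eps=N^{-1/(2s+d+2)}$ and
\[
k_w=\theta\eps^{s+1}\partial_{x_1}\sum_iw_i\,b(x/\eps-i),
\]
where the sum runs over $n\asymp\eps^{-d}$ lattice points whose bumps lie in $\Omega$. As before, $\|k_w\|_{H^s}\le C\theta$ and the separation condition holds. One integration by parts and H\"older's inequality give
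\[
\Big|\int_\Omega k_w\nabla\varphi^\circ\cdot\nabla\phi\Big|\le C\theta\eps^{s+1}\|\varphi^\circ\|_{W^{2,q}}\|\phi\|_{W^{2,q'}} .
\]
By Lemma \ref{lem:smooth} and \eqref{eq:ell}, $N\|v_w\|_Q^2\le C\theta^2N\eps^{2s+2}\le C\theta^2n$.
\end{proof}

\section{The Darcy problem}\label{sec:darcy}

Let $g\in C^\infty(\bar\Omega)$ be known and strictly positive. Suppose now that we observe
\[
Y_n=(G_{\fa(f_0)}g)(x_n)+\eta_n,
\]
with $x_n$ uniform on $\Omega$. We use the same priors $\Pi_N$, and let $\cF_M$ be the ball of radius $M$ in $\cH$.

\begin{theorem}\label{thm:darcy}
Theorem \ref{thm:main} holds in this model. The lower bound of Theorem \ref{thm:lower}(i) holds for every $\Omega$, every $g$ and all large $M$. Thus for $s\ge d+4$ the minimax rate over large balls of $H^s(\Omega)$ is $r_N$, and the posterior mean attains it.
\end{theorem}

\begin{proof}
Replace $Q$ by $\Omega$ and $\cA_M$ by a ball of $W^{2,\infty}$. Put $\varphi^\circ=G_{\alpha_0}g$ and $X=\nabla\varphi^\circ$. The difference of the regression functions and its linearization are
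\[
v=G_\alpha\nabla\cdot(kX),\qquad Ah=G_{\alpha_0}\nabla\cdot(\dot kX),\qquad \dot k=e^{f_0}h .
\]
Since $v-Ah=G_{\alpha_0}\nabla\cdot((k-\dot k)X+k\nabla v)$, Proposition \ref{pro:lin} follows from \eqref{eq:ell}. Lemma \ref{lem:X} holds with $g$ in place of $\bar u^\circ$. For $\phi\in H^2\cap H_0^1$,
\[
\int_\Omega kX\cdot\nabla\phi=\int_\Omega v\,\nabla\cdot(\alpha\nabla\phi).
\]
Together with \eqref{eq:mult}, this gives Proposition \ref{pro:stab}. Lemma \ref{lem:far} follows from \eqref{eq:stab} and compactness, because $v$ is now uniformly bounded. Proposition \ref{pro:count} and Section \ref{ssec:pcr} use nothing else about the model.

For the lower bound, take $\varphi^\circ=\varphi_1/K$ and $\alpha_0=K\alpha$, where $\alpha$ is given by Lemma \ref{lem:ridge} for this $g$. The displayed identity gives Lemma \ref{lem:smooth} with $q=2$, and the perturbations of Theorem \ref{thm:lower}(i) apply unchanged.
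\end{proof}

\section{Conclusion}\label{sec:end}

Theorems \ref{thm:main} and \ref{thm:lower} identify $r_N$ as the best rate that holds for all initial densities, on any given smooth domain. A Gaussian process posterior attains it throughout the range of smoothness considered in \cite{PSZ26}, and the only condition on the true solution is that it exists while it is observed.

Three questions remain open. First, for a prescribed initial density we have only shown that the minimax rate lies between $N^{-s/(2s+d+2)}$ and $r_N$. Rates faster than $r_N$ may be possible when $\nabla\varphi$ changes direction in time; compare the use of moving critical points in \cite{Jam26}. Second, our prior depends on $s$, and we have treated neither adaptation to unknown smoothness nor upper bounds for $s<d+4$. Third, we do not know whether solutions are global for $d\ge3$. A positive answer would remove the lifespan condition, without changing the rate.

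\begin{thebibliography}{99}\small
\bibitem{Bil92} P. Biler, Existence and asymptotics of solutions for a parabolic-elliptic system with nonlinear no-flux boundary conditions, \emph{Nonlinear Anal.} 19 (1992).
\bibitem{BHN94} P. Biler, W. Hebisch and T. Nadzieja, The Debye system: existence and large time behavior of solutions, \emph{Nonlinear Anal.} 23 (1994).
\bibitem{BCDPW17} A. Bonito, A. Cohen, R. DeVore, G. Petrova and G. Welper, Diffusion coefficients estimation for elliptic partial differential equations, \emph{SIAM J. Math. Anal.} 49 (2017).
\bibitem{DHP07} R. Denk, M. Hieber and J. Pr\"uss, Optimal $L^p$-$L^q$-estimates for parabolic boundary value problems with inhomogeneous data, \emph{Math. Z.} 257 (2007).
\bibitem{ET96} D. E. Edmunds and H. Triebel, \emph{Function Spaces, Entropy Numbers, Differential Operators}, Cambridge University Press, 1996.
\bibitem{GGV00} S. Ghosal, J. K. Ghosh and A. W. van der Vaart, Convergence rates of posterior distributions, \emph{Ann. Statist.} 28 (2000).
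\bibitem{GN16} E. Gin\'e and R. Nickl, \emph{Mathematical Foundations of Infinite-Dimensional Statistical Models}, Cambridge University Press, 2016.
\bibitem{GN20} M. Giordano and R. Nickl, Consistency of Bayesian inference with Gaussian process priors in an elliptic inverse problem, \emph{Inverse Problems} 36 (2020).
\bibitem{Jam26} A. Jambhale, Posterior consistency under dependent errors in non-linear inverse problems with applications to time evolution equations, arXiv:2610.07240.
\bibitem{LSU68} O. A. Ladyzhenskaya, V. A. Solonnikov and N. N. Ural'tseva, \emph{Linear and Quasi-linear Equations of Parabolic Type}, AMS, 1968.
\bibitem{LCH26} Y. Liu, X. Chang and Q. Hu, Minimax estimation of linear functionals in the Darcy inverse problem, arXiv:2611.01290.
\bibitem{Lun95} A. Lunardi, \emph{Analytic Semigroups and Optimal Regularity in Parabolic Problems}, Birkh\"auser, 1995.
\bibitem{MNP21} F. Monard, R. Nickl and G. P. Paternain, Consistent inversion of noisy non-Abelian X-ray transforms, \emph{Comm. Pure Appl. Math.} 74 (2021).
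\bibitem{Nic20} R. Nickl, Bernstein--von Mises theorems for statistical inverse problems I: Schr\"odinger equation, \emph{J. Eur. Math. Soc.} 22 (2020).
\bibitem{Nic23} R. Nickl, \emph{Bayesian Non-linear Statistical Inverse Problems}, EMS Press, 2023.
\bibitem{NGW20} R. Nickl, S. van de Geer and S. Wang, Convergence rates for penalized least squares estimators in PDE constrained regression problems, \emph{SIAM/ASA J. Uncertain. Quantif.} 8 (2020).
\bibitem{PSZ26} G. A. Pavliotis, A. M. Stuart and A. Zanoni, Bayesian statistical inverse problems for a coupled Fokker--Planck--Darcy system, arXiv:2609.28242.
\bibitem{RW26} Rei{\ss} and Wang, work on minimax rates in the Darcy problem (2026), as described in Section 1 of \cite{LCH26}.
\bibitem{Ric81} G. R. Richter, An inverse problem for the steady state diffusion equation, \emph{SIAM J. Appl. Math.} 41 (1981).
\bibitem{Stu10} A. M. Stuart, Inverse problems: a Bayesian perspective, \emph{Acta Numer.} 19 (2010).
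\bibitem{Tsy09} A. B. Tsybakov, \emph{Introduction to Nonparametric Estimation}, Springer, 2009.
\bibitem{Wan26} S. Wang, Global polynomial-time estimation in statistical nonlinear inverse problems via generalized stability, arXiv:2601.09007.
\bibitem{Win10} M. Winkler, Aggregation vs.\ global diffusive behavior in the higher-dimensional Keller--Segel model, \emph{J. Differential Equations} 248 (2010).
\end{thebibliography}

\end{document}
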